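\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\triv}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Gl}{\GL_2(\F_3)}
\newcommand{\Sl}{\SL_2(\F_3)}

\begin{document}

\title[Root numbers with quaternionic wild inertia]
{Root numbers of elliptic curves with quaternionic wild inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G07; Secondary 11F80}

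\begin{abstract}
T. and V. Dokchitser gave two formulae for the root number of an elliptic
curve over a 2-adic field when wild inertia acts through the quaternion
group. We derive both from one identity, using only the formal properties of
root numbers and a cubic Gauss sum. We also show that one of the two formulae
holds without restriction on the Galois group.
\end{abstract}

\maketitle

\section{Introduction}

The sign in the conjectural functional equation of an elliptic curve $E$ over
a number field is its global root number, which is expected to govern the
parity of the rank. It is computed one place at a time, from the local root
numbers $w(E/K)$ over the completions $K$. Formulae for these are due to
Rohrlich \cite{Roh} and Kobayashi \cite{Kob}, and Halberstadt's tables
\cite{Hal} cover $\Q_2$ and $\Q_3$.

The most delicate case arises when $K$ is 2-adic and wild inertia acts on the
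Tate module through the quaternion group. It was settled by T. and
V.~Dokchitser (\cite{DD}, Thm.~7), who wrote $w(E/K)$ in terms of root
numbers of explicit characters. (They report similar results in a preprint of
Whitehouse, which we have not seen.) Their proof goes through the four
possibilities for $G=\Gal(K(E[3])/K)$. For $\Sl$ and $\Gl$ it extracts two
different relations between induced representations from the character
tables. It also relies on results of Kraus \cite{Kra}, Fr\"ohlich--Queyrut
\cite{FQ} and Kramer--Tunnell \cite{KT}. Imai \cite{Ima} extended the case
$G=\Gl$ to characteristic~2, keeping the same relation and evaluating one of
its terms by counting points on a supersingular curve. Coppola \cite{Cop}
described the Galois representation itself.

Here we prove the theorem of \cite{DD} (Theorem \ref{main}) without character
tables and without those three results. Let $W$ be a suitable unramified
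twist of the Tate module. Over $K_1=K(\Delta^{1/3})$ it is induced from a
character $\chi$ of a quadratic extension $M/K_1$. Inducing on down to $K$
gives, for all four groups at once,
$$
  w(W)\,w(W\otimes\rho)=w(\chi)\,w(\omega),
$$
where $\omega$ is the character of $M/K_1$ and
$\Ind_{K_1/K}\triv=\triv\oplus\rho$. The two formulae of \cite{DD} come from
two ways of evaluating $w(W\otimes\rho)$. If $\rho$ is zero or reducible, it
is $1$ by duality. If $\rho$ is non-zero, a single trace shows that
$W\otimes\rho$ is induced from a quadratic character. The last section, which
is not needed for the theorem, shows that $w(W\otimes\rho)$ is always $1$.

The twist $W$, the choice of fields and characters, the induction from $M$ to
$K_1$ and the use of the parity of a discriminant all come from \cite{DD};
what we need of them is proved below. The link between $\Delta^{1/3}$ and
pairings of the roots of the 3-division polynomial is in Serre
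(\cite{Ser}, \S5.3), and Imai uses it to describe $M$. The radicals in
\S\ref{fields} are those of Kraus. Passing through an extension of odd degree
by the projection formula is a standard device (cf.\ \cite{KT}), and the
Gauss sum in Lemma \ref{gauss} is a classical one of Stickelberger \cite{Sti}.

\section{Notation}

Let $K/\Q_2$ be finite, and let $E/K$ be an elliptic curve with additive,
potentially good reduction. We fix an embedding $\bar\Q_3\to\C$, put
$\sqrt{-2}=i\sqrt2$, and use the following notation.

\smallskip
\begin{tabular}{ll}
 $f$ & residue degree of $K/\Q_2$\\
 $\Frob_K$ & an arithmetic Frobenius element\\
 $c_4,c_6,\Delta$ & invariants of a Weierstrass model of $E/K$\\
 $L$, $G$ & $K(E[3])$ and $\Gal(L/K)\subset\Gl$\\
 $I$ & inertia subgroup of $G$\\
 $Q$ & the quaternion subgroup of order 8 in $\Sl$\\
 $\nu$ & the determinant $G\to\{\pm1\}$\\
 $\eta$ & unramified character with $\eta(\Frob_K)=(\sqrt{-2})^f$\\
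 $V$ & $T_3(E)\otimes_{\Z_3}\C$, a representation of the Weil group\\
 $W$ & $V\otimes\eta^{-1}$, denoted $V_\eta$ in \cite{DD}\\
 $\psi$ & the additive character $\exp(2\pi i\tr_{K/\Q_2}(\cdot))$\\
 $n(\psi)$ & the largest $j$ such that $\psi$ is trivial on $\pi_K^{-j}\OO_K$\\
 $n(U)$ & conductor exponent of $U$; \ $n(E)=n(V)$\\
 $w(U)$ & root number $\epsilon(U,\psi)/|\epsilon(U,\psi)|$; \ $w(E/K)=w(V)$
\end{tabular}

\smallskip
\emph{We assume throughout that $Q\subset I$.} By the Weil pairing, $\nu$ is
the character of $K(\mu_3)/K$, so it is unramified and $\nu(\Frob_K)=(-1)^f$.

The root number of a representation of a subgroup of $G$ is taken over the
fixed field $F$ of that subgroup, with respect to $\psi\circ\tr_{F/K}$.
Characters are viewed on $F^*$ by class field theory. We need the following
standard properties (\cite{Tat}, \S\S3.2, 3.4), which we state over $K$ but
which hold equally over its finite extensions.
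\begin{itemize}
\item[(w1)] $w$ is multiplicative in direct sums, $w(\triv)=1$, and
$$w(\Ind_{F/K}U)=w(U)\,w(\Ind_{F/K}\triv)^{\dim U}.$$
\item[(w2)] If $\mu$ is an unramified character and
$z=\mu(\Frob_K)/|\mu(\Frob_K)|$, then
$w(U\otimes\mu)=w(U)\,z^{-n(U)-n(\psi)\dim U}$.
\item[(w3)] $w(U\oplus U^*)=(\det U)(-1)$.
\item[(w4)] If $\phi$ is a ramified character and $c$ has valuation
$n(\phi)+n(\psi)$, then $w(\phi)$ is a positive multiple of
$\sum_u\phi^{-1}(u/c)\psi(u/c)$, where $u$ runs over the units modulo
$\pi_K^{n(\phi)}$.
\end{itemize}

\begin{lemma}[cf.\ \cite{DD}, Lemma 1]
\label{twist}
$W$ is a faithful representation of $G$ with determinant $\nu$, and $W|_Q$ is
irreducible. Furthermore,
$$
  w(E/K)=(-i)^{f(n(E)+2n(\psi))}\,w(W).
$$
\end{lemma}

\begin{proof}
As $\sqrt{-2}\in\Z_3^*$, we can form the lattice
$\Lambda=T_3(E)\otimes\eta^{-1}$. Its determinant is unramified and sends
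$\Frob_K$ to $2^f/(-2)^f$, so it is $\nu$. The image of inertia on $\Lambda$
is finite \cite{ST}, and it is non-abelian because it maps onto $I$. Some
power of $\Frob_K$ centralises it, and so acts as a scalar, of determinant
$\pm1$. Hence the Weil group acts on $\Lambda$ through a finite group.

Finite subgroups of $\GL_2(\Z_3)$ inject into $\Gl$, so $W$ has the same
kernel as $\Lambda/3\Lambda$. The latter is $E[3]$ or $E[3]\otimes\nu$,
according as $\sqrt{-2}\equiv1$ or $-1\bmod 3$. Both are faithful
$G$-modules, since scalars in $\Gl$ have determinant~1. Thus $W$ is faithful
on $G$, and therefore irreducible on the non-abelian group $Q$. The last
assertion is (w2) for $V=W\otimes\eta$.
\end{proof}

\section{The subfields of $K(E[3])$}
\label{fields}

Substituting $(3x,9y)$ into $y^2=x^3-27c_4x-54c_6$ gives the equation
$y^2=x^3/3-c_4x-2c_6/3$ for $E$. The $x$-coordinates of its points of order 3
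are the four distinct roots of
$$
  P(x)=x^4-6c_4x^2-8c_6x-3c_4^2,
$$
and they correspond to the four lines in $E[3]$. Recall that the action on
these lines identifies $\Gl/\{\pm1\}$ with $\Sym_4$. The preimage of the
alternating group is $\Sl$, and that of the normal four-group is $Q$. So $Q$
is transitive on the lines, and $\Gl/Q\cong\Sym_3$ permutes the three ways of
splitting them into two pairs.

Choose a cube root $\Delta^{1/3}$, lying in $K$ if $\Delta$ is a cube, and put
$$
  \delta=12\Delta^{1/3},\qquad A=c_4-\delta,\qquad B=c_4^2+c_4\delta+\delta^2 .
$$
Then $AB=c_6^2$, and we choose square roots with $\sqrt A\sqrt B=c_6$.
Expanding the right-hand side shows that
\begin{equation}
\label{ferrari}
  P(x)=(x^2-c_4-2\delta)^2-4(\sqrt A\,x+\sqrt B)^2 .
\end{equation}
Let $r_1,r_2$ be the roots of the factor
$x^2-c_4-2\delta-2(\sqrt A\,x+\sqrt B)$, and $r_3,r_4$ those of the other
factor. Explicitly, $r_1,r_2=\sqrt A\pm\sqrt C$ with
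$C=2c_4+\delta+2\sqrt B$. As in \cite{DD}, let $(x_3,y_3)$ be a point of
order 3 with $x_3=r_1$, and set
$$
  K_1=K(\Delta^{1/3}),\qquad M=K_1(\sqrt{-3A},\sqrt{-3B}).
$$

The group $H=\Gal(L/K(x_3))$ is the stabiliser of the line through
$(x_3,y_3)$. It acts on that line by a character $\sigma:H\to\{\pm1\}$, which
cuts out $K(x_3,y_3)$. Since $\sigma$ is non-trivial on $-\mathrm{id}\in I$,
the extension $K(x_3,y_3)/K(x_3)$ is ramified quadratic.

\begin{lemma}
\label{subfields}
$M$ is contained in $L$. Write $N=\Gal(L/K_1)$ and $T=\Gal(L/M)$.
\begin{itemize}
\item[(a)] $N$ is the stabiliser in $G$ of the pairing
$\{\{r_1,r_2\},\{r_3,r_4\}\}$. It is a $2$-group containing $Q$.
\item[(b)] $T$ is cyclic, and $M/K_1$ is ramified quadratic.
\item[(c)] Let $\omega$ be the non-trivial character of $N/T$. Then $g\in N$
preserves or swaps the two pairs according as $\omega\nu(g)$ is $1$ or $-1$.
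\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{ferrari} we read off
\begin{gather*}
  r_1r_2+r_3r_4=-2c_4-4\delta,\\
  r_1+r_2-r_3-r_4=4\sqrt A,\qquad r_3r_4-r_1r_2=4\sqrt B .
\end{gather*}
As $\sqrt{-3}\in L$, it follows that $M\subset L$. The three pairings give
three different values of $r_ir_j+r_kr_l$, because the roots are distinct.
This proves (a), since the stabiliser of a pairing in $\Gl$ has order 16 and
contains $Q$.

For $g\in N$, put $s(g)=1$ if $g$ preserves the pairs and $s(g)=-1$ if it
swaps them. Then $g$ multiplies $\sqrt{-3A}$ and $\sqrt{-3B}$ by $s\nu(g)$.
These numbers are not both zero, as $P$ is not a square, so $T=\ker s\nu$.

Identify $E[3]$ with $\F_9$ so that the lines of $r_1$ and $r_2$ are spanned
by $1$ and $\sqrt{-1}$. The pairing then separates the squares in $\F_9^*$
from the non-squares, so its stabiliser consists of the sixteen maps
$z\mapsto az$ and $z\mapsto a\bar z$ with $a\in\F_9^*$. For both types
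$s=a^4=a\bar a$, while the determinants are $a\bar a$ and $-a\bar a$
respectively. Hence $T=N\cap\F_9^*$ is cyclic. It cannot contain
$Q\subset I\cap N$, so $M/K_1$ is ramified quadratic, and $\omega=s\nu$.
\end{proof}

\section{The root number}

\begin{theorem}[\cite{DD}, Thm.~7]
\label{main}
Suppose $Q\subset I$. Let $\chi$ be any character of the cyclic group
$T=\Gal(L/M)$ such that $\Ind_T^G\chi$ contains $W$. Then
$$
  w(E/K)=(-i)^{f(n(E)+2n(\psi))}\cdot w(\chi)\cdot
  \begin{cases}
    w(\sigma)^{-1} & \text{if $3$ divides $|G|$,}\\
    w(\omega)      & \text{if $G\ne\Gl$,}
  \end{cases}
$$
where $\sigma$ and $\omega$ are the characters of the ramified quadratic
extensions $K(x_3,y_3)/K(x_3)$ and $M/K_1$. Such a $\chi$ always exists, and
when $\mu_3\subset K$ every primitive (that is, faithful) character of $T$
will do.
\end{theorem}

The first case includes the case $I=\Sl$ stated in \cite{DD}.

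\begin{proof}
By Frobenius reciprocity, the admissible $\chi$ are the constituents of
$W|_T$. If $\mu_3\subset K$, then $N=Q$ and $T$ has order 4. In that case
$W|_T$, being faithful of determinant 1, is the sum of the two primitive
characters.

Write $\Ind_N^G\triv=\triv\oplus\rho$. The index $[G:N]=[K_1:K]$ is 1 or 3,
and $\rho$ factors through $G/Q\subset\Sym_3$. So, with $\tau$ a character of
order 3 of $\Sl/Q$,
$$
  \rho=\begin{cases}
    0 & \text{if } 3\nmid|G|,\\
    \tau\oplus\tau^{-1} & \text{if } G=\Sl,\\
    \Ind_{\Sl}^G\tau & \text{if } G=\Gl.
  \end{cases}
$$
As $\rho$ is self-dual with unramified determinant, $w(\rho)^2=1$ by (w3).

Since $W|_N$ is irreducible and $[N:T]=2$, we have $W|_N=\Ind_T^N\chi$. Thus
$w(W|_N)=w(\chi)w(\omega)$ by (w1). The projection formula gives
$\Ind_N^G(W|_N)=W\oplus(W\otimes\rho)$, and (w1) now yields
\begin{equation}
\label{key}
  w(W)\,w(W\otimes\rho)=w(W|_N)\,w(\rho)^2=w(\chi)\,w(\omega).
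\end{equation}
By Lemma \ref{twist}, it only remains to evaluate $w(W\otimes\rho)$.

Suppose $G\ne\Gl$. Either $\rho=0$, or $G=\Sl$. In the latter case
$\det W=\triv$, so $W$ is self-dual and
$W\otimes\rho=(W\otimes\tau)\oplus(W\otimes\tau)^*$. This has root number
$\tau^2(-1)=1$ by (w3). Either way $w(W\otimes\rho)=1$, and we get the second
formula.

Suppose 3 divides $|G|$. By Lemmas \ref{induced} and \ref{lambda} below,
$$
  w(W\otimes\rho)=w(\Ind_H^G\sigma)=w(\sigma)\,w(\Ind_H^G\triv)
  =w(\sigma)\,w(\omega),
$$
and we get the first formula.
\end{proof}

\begin{lemma}
\label{induced}
If $3$ divides $|G|$, then $\Ind_H^G\sigma\cong W\otimes\rho$.
\end{lemma}

\begin{proof}
The representation $R=\Ind_H^G\sigma$ has dimension 4, and the central element
$-\mathrm{id}$ acts on it as $-1$. The only irreducible representation of $Q$
with this property is $W|_Q$. Hence $R\cong W\otimes\rho'$, where
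$\rho'=\Hom_Q(W,R)$ is a 2-dimensional representation of $G/Q$.

Let $u\in G$ have order 3. It preserves exactly one line of $E[3]$, and fixes
that line pointwise, so it has trace $1$ on $R$. On $W$ it is non-trivial of
determinant 1, so has trace $-1$. Therefore it has trace $-1$ on $\rho'$.
As $G/Q$ is $\Z/3\Z$ or $\Sym_3$, this forces $\rho'\cong\rho$.
\end{proof}

\begin{lemma}
\label{lambda}
If $3$ divides $|G|$, then $w(\Ind_H^G\triv)=w(\omega)$.
\end{lemma}

\begin{proof}
Let $\Pi=\Ind_H^G\triv$, the permutation representation on the roots of $P$.
Its sum-zero subspace is the direct sum of three lines, one for each pairing,
and $G$ permutes them transitively. The line spanned by
$[r_1]+[r_2]-[r_3]-[r_4]$ has stabiliser $N$, which acts on it by $\omega\nu$
(Lemma \ref{subfields}). So $\Pi=\triv\oplus\Ind_N^G(\omega\nu)$, and
$$
  \Pi\otimes\nu=\nu\oplus\Ind_N^G\omega .
$$

The conductor exponent $n(\Pi)$ is the valuation of the discriminant of
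$K(x_3)/K$ (\cite{LF}, VI \S2). It is even: $\Sl$ permutes the roots of $P$
evenly, so the discriminant of $P$ is a square in the unramified extension
$K(\mu_3)$. As $\dim\Pi$ is even too, (w2) and (w1) give
$$
  w(\Pi)=w(\Pi\otimes\nu)=w(\nu)\,w(\omega)\,w(\rho).
$$
Finally, $w(\nu)w(\rho)=w(\rho)^2=1$ by Lemma \ref{gauss}.
\end{proof}

\begin{lemma}
\label{gauss}
If $3$ divides $|G|$, then $w(\rho)=w(\nu)$.
\end{lemma}

\begin{proof}
For $G=\Sl$ both sides are 1, by (w3). For $G=\Gl$ we have
$w(\rho)=w(\tau)w(\nu)$ by (w1), where $\tau$ lives over the unramified
quadratic extension $K'=K(\mu_3)$. We must show that $w(\tau)=1$.

Conjugation in $K'/K$ inverts $\tau$, which has order 3, so $\tau$ is trivial
on $K^*$. It is also trivial on the 1-units, as they form a pro-2 group. So
$\tau$ comes from a non-trivial character of $k'^*/k^*$, where $k'/k$ is the
residue field extension. Taking $c\in K$ in (w4), we find that $w(\tau)$ is a
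positive multiple of
$$
  \sum_{u\in k'^*/k^*}\tau^{-1}(u)\sum_{t\in k^*}\theta(t\tr_{k'/k}u),
$$
with $\theta$ a non-trivial additive character of $k$. In characteristic 2
the trace of $u$ vanishes exactly when $u\in k$. So the inner sum is $|k|-1$
on the trivial coset and $-1$ on the others. The total is
$|k|-\sum_u\tau^{-1}(u)=|k|>0$.
\end{proof}

\section{Removing the restriction on $G$}

The proof of Theorem \ref{main} is now complete. We add that its second
formula does not need the hypothesis $G\ne\Gl$. This is a statement about
tame cubic base change, of a kind familiar from the dyadic Langlands
correspondence (\cite{BH}, Ch.~12). It uses one more standard fact
(\cite{BH}, \S23.8): if $\phi$ is a wildly ramified character and $\phi'$ a
tame one of finite order, then $w(\phi\phi')/w(\phi)$ is a value of $\phi'$.

\begin{proposition}
Whenever $Q\subset I$, and with $\chi$ as in Theorem \ref{main},
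$$
  w(E/K)=(-i)^{f(n(E)+2n(\psi))}\,w(\chi)\,w(\omega).
$$
\end{proposition}

\begin{proof}
By \eqref{key}, we need $w(W\otimes\rho)=1$ when $G=\Gl$. Put $G'=\Sl$,
$H'=H\cap G'$ and $W'=W|_{G'}$. Restricting Lemma \ref{induced} to $G'$, and
then twisting by $\tau$, gives
$$
  \Ind_{H'}^{G'}\sigma=(W'\otimes\tau)\oplus(W'\otimes\tau^{-1}),\qquad
  \Ind_{H'}^{G'}(\sigma\tau)=(W'\otimes\tau^{-1})\oplus W'.
$$
So $w(W'\otimes\tau)/w(W')=w(\sigma|_{H'})/w(\sigma\tau|_{H'})$. This is a cube
root of unity, because $\sigma|_{H'}$ is wild and $\tau$ is tame.

The inductions of $W'\otimes\tau$ and $W'$ to $G$ are $W\otimes\rho$ and
$W\oplus(W\otimes\nu)=W\oplus W^*$, and the latter has root number
$\nu(-1)=1$. Hence $w(W\otimes\rho)$ is a cube root of unity by (w1). But
$W\otimes\rho\cong\Ind_H^G\sigma$ is self-dual with trivial determinant, so
$w(W\otimes\rho)^2=1$ by (w3).
\end{proof}

\end{document}
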